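\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\ssat}{\operatorname{ssat}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\title{Leading Constants for Saturation in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning subgraph of the hypercube $Q_d$ is \emph{$H$-semi-saturated} if each missing edge would complete a new copy of $H$, and \emph{$H$-saturated} if it is also $H$-free. Write $\ssat(Q_d,H)$ and $\sat(Q_d,H)$ for the least number of edges in such graphs. For every fixed $m\geq2$ we show that, as $d\to\infty$, the ratio $\ssat(Q_d,Q_m)/2^d$ lies between $2.914(m-1)$ and $3(m-1)+o(1)$. For $m\geq5$ we show that $\sat(Q_d,Q_m)/2^d\leq 3m+o(1)$. Thus both leading constants are determined to within three per cent for large $m$. We obtain $\ssat(Q_d,Q_3)=(6+o(1))2^d$, and prove that the saturation number exceeds the semi-saturation number by $\Omega(2^d)$ when $m\in\{2,3\}$. This answers a question of Johnson and Pinto.

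We also treat a problem of Morrison, Noel and Scott on cycles. We show that $\sat(Q_d,C_{2\ell})=\Theta(2^d)$ for every $\ell\geq3$, and that $\sat(Q_d,C_{2\ell})=(1+o(1))2^d$ for every $\ell\geq21$.
\end{abstract}

\section{Introduction}

Let $F$ and $H$ be graphs. A spanning subgraph $G$ of $F$ is \emph{$(F,H)$-semi-saturated} if every edge $e\in E(F)\setminus E(G)$ lies in a copy of $H$ in $G+e$. It is \emph{$(F,H)$-saturated} if, in addition, it has no copy of $H$. The smallest sizes of such graphs are denoted by $\ssat(F,H)$ and $\sat(F,H)$, so that
\[\ssat(F,H)\leq\sat(F,H).\]
For complete host graphs, these parameters go back to Erd\H{o}s, Hajnal and Moon~\cite{EHM}, who found them exactly when $H$ is a clique. In that case the two are equal.

Our host is the hypercube $Q_d$, the graph on $\{0,1\}^d$ whose edges are the pairs at Hamming distance one. The forbidden graph is always fixed, and $d\to\infty$. Johnson and Pinto~\cite{JP} proved that $\sat(Q_d,Q_2)<10\cdot2^d$ and that
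\[\left(\tfrac{m+1}{2}-o(1)\right)2^d\leq\ssat(Q_d,Q_m)\leq\left(m^2+\tfrac m2\right)2^d.\]
Morrison, Noel and Scott then showed that the saturation number is also linear in $2^d$ for every $m$.

\begin{thm}[Morrison, Noel and Scott~\cite{MNS}]
For every fixed $m\geq2$,
\[(m-1-o(1))2^d\leq\sat(Q_d,Q_m)\leq(72m^2+o(1))2^d.\]
\end{thm}

They asked about the behaviour of the leading constant, and in particular whether it grows faster than linearly in $m$. The only case in which we know of an exact constant comes from the study of spanners. A $(Q_d,Q_2)$-semi-saturated graph is the same thing as a $3$-spanner of $Q_d$. Sparse $3$-spanners were constructed by Peleg and Ullman~\cite{PU}, and Hamburger, Kostochka and Sidorenko~\cite{HKS} showed that the smallest has $(3+o(1))2^d$ edges.

We come close to determining the constant in general. For an integer $k\geq1$, let
\[\rho(k):=\min_{j\in\{1,2,\dots\}}\left(\frac{3k}{2}+j+\frac{k^2}{2j}\right).\]
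Then $\rho(1)=3$, $\rho(2)=6$, and $\rho(k)\geq\left(\frac32+\sqrt2\right)k>2.914k$ for all $k$.

\begin{thm}\label{main}
For every fixed $m\geq2$,
\[(\rho(m-1)-o(1))2^d\leq\ssat(Q_d,Q_m)\leq(3(m-1)+o(1))2^d.\]
For every fixed $m\geq5$,
\[\sat(Q_d,Q_m)\leq(3m+o(1))2^d.\]
\end{thm}

The upper and lower constants differ by a factor less than $1.03$. This holds for every $m$ in the case of semi-saturation, and for all large $m$ in the case of saturation.

Johnson and Pinto~\cite{JP} asked whether $\sat(Q_d,Q_2)=\ssat(Q_d,Q_2)$ for large $d$ and, if not, whether the two leading constants differ. The same question was raised for general $m$ in~\cite{MNS}. We show that a graph which asymptotically meets our lower bound must contain $Q_m$.

\begin{thm}\label{strict}
For every fixed $m\geq2$, $\liminf_{d\to\infty}\sat(Q_d,Q_m)/2^d>\rho(m-1)$.
\end{thm}

The bounds on $\ssat(Q_d,Q_m)$ in Theorem~\ref{main} agree when $m\leq3$. This settles the question of Johnson and Pinto, together with the next case.

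\begin{cor}\label{sep}
We have $\ssat(Q_d,Q_3)=(6+o(1))2^d$. Moreover, there is $\delta>0$ such that, for $m\in\{2,3\}$ and all large $d$,
\[\sat(Q_d,Q_m)\geq\ssat(Q_d,Q_m)+\delta2^d.\]
\end{cor}

Morrison, Noel and Scott also posed the problem of determining $\sat(Q_d,C_{2\ell})$. (For forbidden trees, see Gandhi and Kim~\cite{GK}.) We find the order of magnitude for every cycle longer than $C_4$, and the asymptotics for all but finitely many.

\begin{thm}\label{cycles}
For every fixed $\ell\geq3$, $\sat(Q_d,C_{2\ell})=\Theta(2^d)$. For every fixed $\ell\geq21$,
\[\sat(Q_d,C_{2\ell})=(1+O(1/d))2^d.\]
\end{thm}

This contrasts with complete hosts, where the leading constant for a long cycle is strictly greater than one~\cite{Barefoot,FK}.

In Section~\ref{upper} we prove the upper bounds in Theorem~\ref{main}. The main task there is to build several nearly perfect codes on the same coordinates, correlated so that the subcubes they span have very few other vertices. Section~\ref{lower} contains the lower bound and the proof of Theorem~\ref{strict}. Cycles are treated in Section~\ref{cyc}, and Section~\ref{open} lists what remains open.

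\section{Sparse Saturated Subgraphs of the Hypercube}\label{upper}

\subsection{Preliminaries}

We identify $V(Q_d)$ with $\F_2^d$, with standard basis $e_1,\dots,e_d$. The edge joining $u$ to $u+e_i$ has \emph{direction} $i$. Every copy of $Q_m$ in $Q_d$ is a subcube, obtained by varying $m$ coordinates of a vertex. A \emph{square} is a copy of $Q_2$. The \emph{density} of a set of vertices is the proportion of the cube that it occupies.

\begin{thm}[Hamming~\cite{Hamming}]\label{hamming}
The graph $Q_{2^t-1}$ has an independent set of density $2^{-t}$ in which every other vertex has exactly one neighbour.
\end{thm}

A \emph{block} is a set of directions labelled bijectively by a vector space $V$ over a field of characteristic two. The \emph{parity} of a vertex in a block is its number of ones there, modulo two. Its \emph{syndrome} is the sum of the labels of those ones.

\begin{obs}\label{flip}
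Changing a coordinate in a block changes the parity, and each value in $V$ is the new syndrome for exactly one choice of coordinate. For a uniformly random vertex, the parities and syndromes in disjoint blocks are independent and uniform.
\end{obs}

We also need an edge colouring of the kind used by Alon, Krech and Szab\'o~\cite{AKS}.

\begin{lem}\label{colour}
Let $m\geq5$. The edges of any hypercube can be coloured by $\Z_m$ so that every copy of $Q_c$ with $c\leq m$ receives at least $c$ colours, and every copy of $Q_{m-2}$ receives at least $m-1$ colours.
\end{lem}

\begin{proof}
Give an edge in direction $i$ the colour $a+2b$, where $a$ and $b$ count the ones before and after coordinate $i$. In a copy of $Q_c$ with $c\geq2$, consider the edges in its second smallest direction. On these, $a$ takes two consecutive values and $b$ independently takes $c-1$ consecutive values. So at least $\min\{m,2c-2\}$ colours appear, which gives both statements.
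\end{proof}

\subsection{Definitions and Proof Outline}

\begin{defn}
A \emph{$K$-system} on $Q_n$ consists of a set $U\subseteq V(Q_n)$ and, for each $u\in U$, distinct directions $s_j(u)$ for $j\in\Z_K$. For $S\subseteq\Z_K$ put $u_S:=u+\sum_{j\in S}e_{s_j(u)}$. Let $\Phi$ be the union, over $u\in U$, of the copies of $Q_K$ on $\{u_S:S\subseteq\Z_K\}$. We require the following.
\begin{enumerate}[(S1)]
\item There is a labelling $\lambda$ of $V(\Phi)$ with $\lambda(u_S)=S$ for all $u$ and $S$.
\item If $Q$ is a subcube contained in $\Phi$, then either $\lambda$ is injective on $Q$, or $Q$ is a square whose labels have sizes $1,2,1,2$.
\end{enumerate}
The vertices of $U$ are \emph{served}, the other vertices of $\Phi$ are \emph{inner}, and all remaining vertices are \emph{missed}.
\end{defn}

The constructions of~\cite{JP,MNS} are based on products of Hamming codes. In our language, these give the following.

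\begin{lem}\label{product}
If $n=K(2^t-1)$, then $Q_n$ has a $K$-system with no missed vertices whose inner vertices have density at most $K2^{-t}$.
\end{lem}

\begin{proof}
Split the coordinates into $K$ equal parts, each carrying a code as in Theorem~\ref{hamming}. Let $\lambda(w)$ be the set of parts on which $w$ is a codeword, and let $U=\lambda^{-1}(\emptyset)$. Let $s_j(u)$ be the direction which moves part $j$ of $u$ into the code. Then $\Phi$ lies in a Cartesian product of $K$ star forests. A subcube of $\Phi$ therefore uses at most one direction from each part, so $\lambda$ is injective on it.
\end{proof}

Here the inner density is about $K^2/n$, because each codeword is useful in only $n/K$ directions. Since every served vertex has $K$ inner neighbours, the best one can hope for is about $K/n$. Our main lemma attains this.

\begin{lem}\label{perfect}
Let $K\geq1$ and $\varepsilon>0$. For all large $n$, there is a $K$-system on $Q_n$ whose missed vertices have density at most $\varepsilon$ and whose inner vertices have density at most $(1+\varepsilon)K/n$.
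\end{lem}

The case $K=1$ follows from the theorem of Kabatiansky and Panchenko~\cite{KP} on coverings by balls of radius one. For larger $K$ it is not enough to take $K$ such coverings, since the vertices $u_S$ with $|S|\geq2$ must also be rare.

We place one such system on each of two sets of nearly $d/2$ coordinates. Almost every edge of $Q_d$ is then completed to a cube by a system which does not use its direction. The inner vertices of each system meet about $\frac32K2^d$ edges, which explains the factor three in Theorem~\ref{main}. For semi-saturation we take $K=m-1$. For saturation we take $K=m$, and use Lemma~\ref{colour} to decide which of the $m$ directions each edge should ignore. The missed vertices are handled by Lemma~\ref{product} on a few reserved coordinates, much as in the covering codes of Krivelevich, Sudakov and Vu~\cite{KSV}.

\subsection{The Construction}

We assume Lemma~\ref{perfect} for now. Fix $K$ and a small $\eta>0$, and let $d$ be large. Partition $[d]$ into sets $A,B,A',B'$, where $|A'|=|B'|$ has the form $K(2^t-1)$ and lies between $\eta d/3$ and $\eta d$, and where $|A|$ and $|B|$ differ by at most one. Put systems from Lemma~\ref{perfect}, with $\varepsilon=\eta^2$, on $A$ and $B$. Put systems from Lemma~\ref{product} on $A'$ and $B'$.

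For each part $C$, call a vertex of $Q_d$ \emph{$C$-served}, \emph{$C$-inner} or \emph{$C$-missed} according to its restriction to $C$. Let $M$ be the set of vertices which are $A$-missed or $B$-missed, and are neither $A$-inner nor $B$-inner. Membership of $M$ depends only on the coordinates in $A\cup B$. For $C\in\{A,B\}$, let $Y_C$ be the set of $C$-inner vertices. For $C\in\{A',B'\}$, let $Y_C$ be the set of $C$-inner vertices in $M$. Let $Y$ be the union of these four sets.

\begin{obs}\label{count}
At most $(3K+O_K(\eta))2^d$ edges of $Q_d$ meet $Y$.
\end{obs}

Indeed, $Y_A$ is invariant in the directions outside $A$, so the number of edges meeting it is at most
\[\frac{(1+\eta^2)K}{|A|}\left(|A|+\frac{d-|A|}{2}\right)2^d=\left(\frac{3K}{2}+O_K(\eta)\right)2^d.\]
The same holds for $Y_B$. Each of $Y_{A'}$ and $Y_{B'}$ has density at most $2\eta^2\cdot3K^2/(\eta d)$.

\begin{obs}\label{cube}
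Let $uv$ be an edge of $Q_d$ which avoids $Y$. Then there is a part $C$, not containing the direction of $uv$, such that $u$ and $v$ are $C$-served and the following holds. For every $S\neq\emptyset$, the vertices $u_S$ and $v_S$ given by the system on $C$ lie in $Y_C$, and in none of the other three sets. If $C\in\{A',B'\}$, then also $u,v\in M$.
\end{obs}

To see this, first choose $C\in\{A,B\}$ avoiding the direction of $uv$. If $u$ is $C$-served, this choice works: the vertices $u_S,v_S$ lie outside $M$ and agree with $u,v$ outside $C$. Otherwise $u,v\in M$, and either of $A',B'$ which avoids the direction of $uv$ will do.

Now suppose that $K=m\geq5$. We build a graph $G$ in two steps.

\begin{step}
For each part $C$, colour the edges with direction outside $C$ by applying Lemma~\ref{colour} to their restrictions to $[d]\setminus C$. Let $\Phi$ and $\lambda$ belong to the system on $C$. Define $F_C$ to consist of
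\begin{enumerate}[(i)]
\item the edges with direction in $C$ whose restriction to $C$ is an edge of $\Phi$ with no end labelled $\Z_m$, and
\item the edges with direction outside $C$ whose restriction to $C$ is an inner vertex $w$ and whose colour is not in $\lambda(w)$.
\end{enumerate}
\end{step}

\begin{step}
Obtain $G_C$ from $F_C$ by deleting every edge which meets $Y_D$ for some part $D\neq C$. If $C\in\{A',B'\}$, also delete every edge with an end outside $M$. Let $G$ be the union of the four graphs $G_C$.
\end{step}

Note that every edge of $G_C$ meets $Y_C$. We need two properties of $G$.

\begin{claim}\label{blocked}
If an edge $uv$ of $Q_d$ avoids $Y$, then $G+uv$ contains $Q_m$.
\end{claim}

\begin{claim}\label{free}
The graph $G$ is $Q_m$-free.
\end{claim}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}]
Take $K=m-1$. By Observation~\ref{cube}, the graph of all edges meeting $Y$ is $(Q_d,Q_m)$-semi-saturated.

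Now take $K=m\geq5$. By Claim~\ref{free}, we may extend $G$ to a maximal $Q_m$-free subgraph of $Q_d$. By Claim~\ref{blocked}, all edges of this extension meet $Y$.

In both cases, apply Observation~\ref{count} and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{blocked}]
Take $C$ from Observation~\ref{cube}, and let $\gamma$ be the colour of $uv$ used in defining $F_C$. Every edge $u_Sv_S$ also has colour $\gamma$. So the vertices $u_S,v_S$ with $S\subseteq\Z_m\setminus\{\gamma\}$ span a copy of $Q_m$ in $F_C+uv$. By the choice of $C$, none of its edges is deleted in Step~2.
\end{proof}

\begin{proof}[Proof of Claim~\ref{free}]
We first show that every square of $G$ lies in a single $G_C$. Suppose that $uxwx'$ is a square with $ux\in G_C$ and $ux'\in G_D$, where $C\neq D$. Then $u\notin Y$, so $x\in Y_C$ and $x'\in Y_D$. Hence $xw\in G_C$ and $x'w\in G_D$, which gives $w\notin Y$.

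An end of an edge of $G_C$ lies in $Y_C$ precisely when it is $C$-inner. So $ux$ has its direction in $C$, and likewise $ux'$ has its direction in $D$. But then $w$ agrees with $x$ on $C$, so $w\in Y_C$. This is a contradiction.

It follows that a copy of $Q_m$ in $G$ lies in some $F_C$. Suppose that $a$ of its directions are in $C$. Its restriction to $C$ is then an $a$-dimensional subcube $Q$ of $\Phi$. If $a=m$, then $\lambda$ is injective on $Q$ by (S2). Thus some vertex has label $\Z_m$, contrary to (i).

So $a<m$. By (ii), the labels on $Q$ are non-empty and avoid all colours on some copy of $Q_{m-a}$. By Lemma~\ref{colour}, this leaves at most $2^a-1$ possible labels, and $\lambda$ is not injective on $Q$. Therefore $a=2$ and some label on $Q$ has size two. This is impossible, since a copy of $Q_{m-2}$ omits at most one colour.
\end{proof}

\subsection{Nearly Perfect Systems}
\setcounter{step}{0}

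We now prove Lemma~\ref{perfect}. As in~\cite{KP}, we work with syndromes of large blocks. A random choice offers each vertex about $q$ disjoint sets of $K$ blocks in which to move. We then select exactly one of these sets, using the fact that the lines through the origin partition the non-zero points of $\F_q^2$.

Let $q$ be a large power of two, let $N_0$ be large in terms of $q$, and let $n$ be large in terms of both. In this subsection, $o(1)$ denotes a quantity which can be made arbitrarily small by these choices.

\begin{step}[Blocks]
Choose $t$ with $N_0\leq n/q^t<qN_0$, and put $N:=\lfloor n/q^t\rfloor$. Thus $N$ is bounded as $n\to\infty$, and $Nq^t=(1-o(1))n$. Form $N$ disjoint blocks, each labelled by $\F_q^t$, and ignore the other coordinates. For a vertex $u$, let $p(u)\in\F_2^N$ be its vector of parities, and let $\sigma_b(u)$ be its syndrome in block $b$.

Reserve two coordinates of $\F_q^t$ for each $\nu\in\F_2^N$. Call the corresponding coordinates of $\sigma_b$ by the names $\alpha_{\nu,b}$ and $\beta_{\nu,b}$. The other coordinates of $\sigma_b$ form a vector $\tau_b\in\F_q^{t'}$, where $t'=t-2^{N+1}$.
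\end{step}

\begin{step}[A random design]
Let $\mu=q-q^{2/3}$, and include each element of $\F_2^N$ in a set $Z$ independently with probability $\mu/\binom NK$. Say that a $K$-set $J\subseteq[N]$ is \emph{offered} at $\nu\in\F_2^N$ if $\nu+1_J\in Z$. Call $\nu$ \emph{regular} if the sets offered there are pairwise disjoint and their number lies between $q-2q^{2/3}$ and $q-1$.

The number of sets offered at $\nu$ is binomial with mean $\mu$, and the expected number of intersecting pairs is at most $\mu^2K^2/N$. By the inequalities of Chebyshev and Markov, we can fix $Z$ such that all but $o(2^N)$ vectors $\nu$ are regular and
\begin{equation}\label{Zsize}
|Z|\binom NK=(1+o(1))q2^N.
\end{equation}
\end{step}

\begin{step}[Cells]
At each regular $\nu$, assign distinct non-zero elements $\theta_{\nu,J}\in\F_q$ to the offered sets $J$. Let $\theta_{\nu,b}:=\theta_{\nu,J}$ if $b$ belongs to an offered set $J$, and $\theta_{\nu,b}:=0$ otherwise. Let $q'=K\lfloor q/K\rfloor$, and fix an injection $\iota:\Z_{q'}\to\F_q$.

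A \emph{cell} is a triple $f=(z,J,c)$, with $z\in Z$, $|J|=K$ and $c\in\Z_{q'}$, such that $\nu=\nu(f):=z+1_J$ is regular. Its two \emph{equations} are
\begin{equation}\label{celleq}
\sum_{b\in[N]}(\theta_{\nu,b}-\theta_{\nu,J})\alpha_{\nu,b}=0,\qquad\sum_{b\notin J}\beta_{\nu,b}=\iota(c).
\end{equation}
Each of them involves block $b$ if and only if $b\notin J$. Let $E_f$ be the set of vertices which have parity vector $\nu$, satisfy (\ref{celleq}), and have $\sum_b\alpha_{\nu,b}\neq0$.
\end{step}

The sets $E_f$ are pairwise disjoint. Indeed, a vertex of $E_f$ determines $\nu$. The first equation then determines $\theta_{\nu,J}$, and so $J$ and $z$, and the second determines $c$. Each $E_f$ has density $2^{-N}q^{-2}(1-1/q)$, and there are $(1-o(1))q^22^N$ cells. Hence their union has density $1-o(1)$.

\begin{step}[Types]
Let $f=(z,J,c)$ be a cell with $J=\{b_1<\dots<b_K\}$. Its \emph{types} are the $K$ triples $(z,J\setminus\{b_i\},c+i)$. We say that this type \emph{omits} $b_i$ from $f$, and that its \emph{colour} is $c+i$ modulo $K$. So a cell has one type of each colour. A cell is determined by one of its types together with the omitted block. It is therefore also determined by any two of its types.

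For each type $h=(z,T,c)$, choose $\kappa_h\in\F_q^{t'}$ independently and uniformly at random. Let $\mathcal F_h$ be the set of cells having $h$ as a type. For $f\in\mathcal F_h$, let $b(f)$ be the block which $h$ omits from $f$. These blocks are distinct, and so are the vectors $\nu(f)$. Let $X_h$ be the set of vertices with parity vector $z+1_T$ which satisfy
\begin{enumerate}[(H1)]
\item the equations of every cell in $\mathcal F_h$;
\item $\sum_{f\in\mathcal F_h}\alpha_{\nu(f),b(f)}=\sum_{f\in\mathcal F_h}\beta_{\nu(f),b(f)}=0$;
\item $\sum_{b\notin T}\alpha_{\nu,b}=\sum_{b\notin T}\beta_{\nu,b}=0$ for every $\nu\notin\{\nu(f):f\in\mathcal F_h\}$;
\item $\sum_{b\notin T}\tau_b=\kappa_h$.
\end{enumerate}
\end{step}

These are $t+2$ equations over $\F_q$, and none involves a block in $T$. Fix $f\in\mathcal F_h$, and put $b=b(f)$ and $J=T\cup\{b\}$. The two equations of $f$ do not involve $\sigma_b$. Each of the other $t$ equations involves exactly one coordinate of $\sigma_b$, a different one in each case. This has two consequences.

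\begin{obs}\label{Xsize}
The $t+2$ equations are independent, so $X_h$ has density $2^{-N}q^{-t-2}$.
\end{obs}

\begin{obs}\label{target}
The other $t$ equations are equivalent to $\sigma_b=\omega_{f,b}$, where $\omega_{f,b}$ is a function of the syndromes of the blocks outside $J$. Its unreserved part is $\kappa_h+\sum_{b'\notin J}\tau_{b'}$.
\end{obs}

\begin{step}[The system]
Let $u\in E_f$ and $j\in\Z_K$. Let $h_j$ be the type of $f$ with colour $j$, and let $b$ be the block it omits. Define $s_j(u)$ to be the direction in block $b$ which changes $\sigma_b$ to $\omega_{f,b}(u)$. Then $u_{\{j\}}\in X_{h_j}$.

For any vertex $w$, let $\Lambda(w)$ be the set of types whose equation (H4) holds at $w$. Since (H4) for $h_j$ involves no other block of $f$, we have $h_j\in\Lambda(u_S)$ whenever $j\in S$. Put $u$ into $U$ if
\begin{enumerate}[(a)]
\item $\Lambda(u_S)=\{h_j:j\in S\}$ for every $S\subseteq\Z_K$, and
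\item for each $j$, writing $h_j=(z,T,c)$, there are no $b\in T$ and distinct $f_1,\dots,f_4\in\mathcal F_{h_j}$ with $\sum_{i=1}^4\omega_{f_i,b}(u_{\{j\}})=0$.
\end{enumerate}
\end{step}

\begin{proof}[Proof of Lemma~\ref{perfect}]
Fix $u\in E_f$. The vertex $u_S$ depends only on the vectors $\kappa_{h_j}$ with $j\in S$. So any other given type lies in $\Lambda(u_S)$ with probability $q^{-t'}$. In (b), the types which omit $b$ from $f_1,\dots,f_4$ are distinct from each other and from $h_j$. By Observation~\ref{target}, each sum there vanishes with probability at most $q^{-t'}$. The number of these events is bounded as $n\to\infty$, while $t'\to\infty$. We can therefore fix the $\kappa_h$ so that $U$ has density $1-o(1)$.

Let $\lambda(w)$ be the set of colours of the types in $\Lambda(w)$. Then (a) gives (S1). Call $|\Lambda(w)|$ the \emph{level} of $w\in V(\Phi)$. By (\ref{Zsize}), the number of types is at most $|Z|\binom N{K-1}q=(1+o(1))Kq^22^N/N$. By Observation~\ref{Xsize}, the vertices of level one have density at most
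\[(1+o(1))\frac{K}{Nq^t}=(1+o(1))\frac Kn.\]
A vertex of higher level satisfies (H4) for two types with different sets $T$. For a given pair of types, this defines a set of density $q^{-2t'}$. So these vertices have density $O(n^{-2})$ as $n\to\infty$.

It remains to verify (S2). Each edge of $\Phi$ comes from a cell $f$. Going up that edge adds one type of $f$ to $\Lambda$ and sets $\sigma_b=\omega_{f,b}$, where $b$ is the block which the type omits. If the upper end has level at least two, then it determines $f$. Call a square of $\Phi$ \emph{flat} if it meets just two levels.

\begin{claim}\label{squares}
If a square of $\Phi$ is not flat, then its labels are distinct and its two directions lie in different blocks. If it is flat, then its levels are $1,2,1,2$ and its directions lie in one block; moreover, its lower vertices have the same set $\Lambda$, and its upper vertices determine different cells.
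\end{claim}

\begin{proof}
Consider a square meeting three levels. If (H4) holds at three corners of a square, then it holds at the fourth, by linearity. So the two middle vertices cannot add the same type to the bottom vertex. Thus the two edges at the top remove different types of one cell, which proves the first statement.

Now let $ywy'w'$ be flat, with $y,y'$ on the lower level. Suppose that $yw$ and $yw'$ come from cells $f$ and $f'$, and add types $g$ and $g'$. If $f=f'$, then these edges use different blocks, since $w\neq w'$. In that case $g\neq g'$, and both types lie in $\Lambda(y')$. This contradicts $\Lambda(y')\subseteq\Lambda(w)$. Hence $f\neq f'$.

A vertex of level zero lies in just one $E_f$, and a vertex of level at least two determines its cell. So $\Lambda(y)=\{h\}$ for some $h$. As two types determine a cell, $g\neq g'$. Therefore $\Lambda(y')=\Lambda(w)\cap\Lambda(w')=\{h\}$. Both $yw$ and $y'w$ now add the type $g$ of the cell $f$, so their directions lie in the same block.
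\end{proof}

Let $Q$ be a subcube of $\Phi$. If it has no flat square, then parallel edges of $Q$ change the same element of the label, and edges in different directions change different elements. So $\lambda$ is injective on $Q$.

It is thus enough to rule out a copy of $Q_3$ with a flat face. By Claim~\ref{squares}, flatness depends only on the directions of a square, so the opposite face is flat too. Then all eight vertices have level one or two, and every face is flat. Hence the three directions lie in one block $b$, the four lower vertices have the same set $\Lambda=\{h\}$, and the four upper vertices determine distinct cells $f_1,\dots,f_4\in\mathcal F_h$.

Write one lower vertex as $u_{\{j\}}$ with $u\in U$, so that $h_j=h$. By Observation~\ref{target}, the syndromes of the upper vertices in block $b$ are the values $\omega_{f_i,b}(u_{\{j\}})$. The four upper vertices sum to zero in $\F_2^n$, so these syndromes also sum to zero. This contradicts (b).
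\end{proof}

\section{Semi-saturation and Lower Bounds}\label{lower}

\subsection{Counting Edges}

Like the lower bound of~\cite{JP}, ours starts from the paths of length three which close missing edges. We show that almost all missing edges rely on paths through two vertices of large degree. We then weigh the two uses to which such a vertex can put its $d$ directions.

Let $k=m-1$, and let $G$ be $(Q_d,Q_m)$-semi-saturated. We may assume that $|E(G)|\leq(\rho(k)+1)2^d$. A \emph{hub} is a vertex of degree at least $\sqrt d$, and a \emph{spoke} is an edge of $G$ joining a hub to a non-hub. There are $O(2^d/\sqrt d)$ hubs.

For a hub $x$, let $L(x)$ be the set of directions of its spokes, and let $H(x)$ be the set of directions of its edges to other hubs. Put $W(x):=[d]\setminus H(x)$, so that $L(x)\subseteq W(x)$. If $e$ is the spoke at $x$ in direction $s$, define its \emph{weight} to be
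\[\beta(e):=\frac1d\left|\{i\in H(x):s\in L(x+e_i)\}\right|.\]
Note that $1-\beta(e)\geq|W(x)|/d>0$. Finally, let
\[g(\beta):=1+\frac{\beta}{2(1-\beta)},\]
which is increasing and convex on $[0,1)$.

\begin{claim}\label{weight}
All but $o(2^d)$ vertices are non-hubs whose spokes have total weight at least $k-o(1)$. Consequently, summing over all spokes,
\[\sum_eg(\beta(e))\geq(\rho(k)-o(1))2^d.\]
\end{claim}

\begin{proof}
Call a pair $(u,i)\in V(Q_d)\times[d]$ \emph{bad} if, for $v=u+e_i$, one of the following holds: $uv\in E(G)$; one of $u,v$ is a hub; or $G$ has a path $uxyv$ in which $x$ or $y$ is a non-hub. In the last case $xy$ has direction $i$, so there are at most $4|E(G)|\sqrt d$ such pairs. In total there are $O(\sqrt d\,2^d)$ bad pairs.

If $(u,i)$ is not bad, then a copy of $Q_m$ through $uv$ in $G+uv$ supplies $k$ paths $uxyv$. For each of them, $ux$ is a spoke and $i$ is counted in $\beta(ux)$. The first statement follows from Markov's inequality.

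Suppose that $u$ has $K$ spokes, of total weight at least $k-\varepsilon$, where $\varepsilon$ is small. Then $K\geq k$. By convexity, these spokes contribute at least
\[Kg\left(\frac{k-\varepsilon}K\right)=K+\frac{K(k-\varepsilon)}{2(K-k+\varepsilon)}\]
to the sum. If $K=k$, this exceeds $\rho(k)$. If $K=k+j$ with $j\geq1$, it is at least
\[(1-2\varepsilon)\left(k+j+\frac{(k+j)k}{2j}\right)\geq(1-2\varepsilon)\rho(k).\qedhere\]
\end{proof}

Let $P$ be the set of ordered pairs of hubs which are adjacent in $G$. For $(x,y)\in P$, define
\[\Delta(x,y):=1-\frac{|L(x)\cap L(y)|}{|W(x)|}\geq0,\]
with $\Delta(x,y):=1$ if $W(x)$ is empty.

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
For a hub $x$ with at least one spoke, summing over the spokes at $x$ gives
\[\sum_{e\ni x}\frac{\beta(e)}{1-\beta(e)}\leq\sum_{e\ni x}\frac{d\,\beta(e)}{|W(x)|}=\sum_{y:(x,y)\in P}\frac{|L(x)\cap L(y)|}{|W(x)|}.\]
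The graph $G$ contains the spokes and $|P|/2$ further edges. Therefore
\begin{equation}\label{slack}
|E(G)|\geq\sum_eg(\beta(e))+\frac12\sum_{(x,y)\in P}\Delta(x,y).
\end{equation}
Now apply Claim~\ref{weight}.
\end{proof}

\subsection{The Case of Equality}

If (\ref{slack}) is nearly tight, then adjacent hubs are joined to other hubs in nearly the same directions. We show that this forces a cube.

\begin{proof}[Proof of Theorem~\ref{strict}]
Suppose that, along some sequence of values of $d$, there are semi-saturated graphs $G$ with $(\rho(k)+o(1))2^d$ edges. We prove that these contain $Q_m$ when $d$ is large. By Claim~\ref{weight} and (\ref{slack}),
\[\sum_{(x,y)\in P}\Delta(x,y)=o(2^d).\]
The spokes at a hub $x$ have total weight at most $|H(x)|$, so $|P|\geq(k-o(1))2^d$. Also, $\Delta(x,y)\geq|W(x)\setminus W(y)|/d$. Hence, for a uniformly random $(x,y)\in P$,
\begin{equation}\label{close}
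\mathbb E|H(x)\triangle H(y)|=o(d).
\end{equation}

Next, fix $\theta\leq1/4$, and consider a hub $x$ with $|H(x)|\leq\theta d$. If $|L(x)|<d/4$, then $\Delta(x,y)\geq2/3$ for every $y$ with $(x,y)\in P$. Otherwise $|H(x)|\leq4\theta|L(x)|$. So at most $4\theta|E(G)|+o(2^d)$ pairs in $P$ start at such a hub. Since $\theta$ is arbitrary, (\ref{close}) implies that the uniform distributions on $H(x)$ and $H(y)$ have expected total variation distance $o(1)$.

Let $x_0,\dots,x_m$ be a stationary random walk on the subgraph of $G$ induced by the hubs. Each pair $(x_r,x_{r+1})$ is uniform on $P$. By the triangle inequality, the uniform distributions on $H(x_r)$ and $H(x_0)$ have expected distance $o(1)$ for every $r\leq m$. Let $i_1,\dots,i_m$ be independent uniform elements of $H(x_0)$. Coupling one step at a time, we can arrange that these are the directions of the walk with probability $1-o(1)$.

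Thus, with probability $1-o(1)$, the walk from $x_0$ in directions $i_1,\dots,i_m$ lies in $G$. By symmetry and the union bound, this holds for all $m!$ orders of the directions at once. The probability that two of them coincide is at most
\[m^2\,\mathbb E\frac1{|H(x_0)|}\leq m^2\,\frac{\text{number of hubs}}{|P|}=o(1).\]
When the directions are distinct, the union of the $m!$ walks is a copy of $Q_m$.
\end{proof}

Corollary~\ref{sep} follows from Theorems~\ref{main} and~\ref{strict}, since $\rho(1)=3$ and $\rho(2)=6$.

\section{Cycles in the Hypercube}\label{cyc}

A $(Q_d,C_{2\ell})$-saturated graph is connected, so it has at least $2^d-1$ edges. For each upper bound, we construct a $C_{2\ell}$-free graph all of whose $C_{2\ell}$-free extensions are sparse.

\subsection{The Order of Magnitude}

\begin{proof}[Proof of the first part of Theorem~\ref{cycles}]
Let $R=\max\{2,\ell-2\}$. Choose $R$ disjoint sets of $2^t-1=\Theta(d)$ coordinates, each carrying a code as in Theorem~\ref{hamming}. Every vertex can be written uniquely as $z+a_1+\dots+a_R$, where $z$ is a codeword on each set and $a_j$ is either zero or a basis vector in the $j$th set. The vertices with a given $z$ form a \emph{cluster}.

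Call a vertex \emph{outer} if all $a_j$ are non-zero. Only $O(2^d)$ edges meet a vertex which is not outer. An edge between outer vertices joins clusters whose vectors $z$ have weights of opposite parity. For each direction, fix an index $j$ such that the $j$th set does not contain it. Group the edges between outer vertices in that direction into \emph{classes}, by varying $a_j$ at both ends. Each class has $2^t-1$ edges, so there are $O(2^d)$ classes. It suffices to find a $C_{2\ell}$-free graph in which any two edges of a class would complete a $C_{2\ell}$.

For $\ell=3$, join every outer vertex $z+a_1+a_2$ to $z+a_1$ and $z+a_2$. Each non-trivial component is a subdivided complete bipartite graph, of girth eight. Two edges of a class complete a cycle of length six.

For $\ell\geq4$, we use a spanning tree in each cluster, rooted at $z$. If $z$ has even weight, the parent of a vertex is obtained by setting its last non-zero $a_j$ to zero. If $z$ has odd weight, use the first non-zero $a_j$ instead. Two outer vertices which differ only in $a_j$ are at distance $2(R-j+1)$ in the first kind of tree, and $2j$ in the second. So two edges of a class complete a cycle of length $2(R+1)+2=2\ell$.
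\end{proof}

\subsection{Long Cycles}

For the sharp bound, we again start from a forest and classes of parallel edges. This time we add a few long paths, each of which closes a $C_{2\ell}$ with nearly every edge of its class.

\begin{proof}[Proof of the second part of Theorem~\ref{cycles}]
Let $q=2^t$ satisfy $5q\leq d<10q$. Take disjoint blocks $B_1,\dots,B_5$ labelled by $\F_2^t$, with parities $p_j$ and syndromes $\sigma_j$. Fix linearly independent $g_2,\dots,g_5\in\F_2^t$, and put
\[\pi:=\sigma_1+p_2g_2+\dots+p_5g_5.\]
For $1\leq j\leq5$, let
\[L_j:=\{u:\pi(u)=g_2+\dots+g_j\text{ and }\sigma_2(u)=\dots=\sigma_j(u)=0\}.\]
In particular, $L_1=\{u:\pi(u)=0\}$. These sets are disjoint, and $L_j$ has density $q^{-j}$. Let $L_0$ consist of all other vertices, and say that the vertices of $L_j$ have \emph{level} $j$.

By Observation~\ref{flip}, each vertex of $L_{j-1}$ has exactly one neighbour in $L_j$ along a direction of $B_j$. Call it the parent. This defines a spanning forest $T$, rooted in $L_5$, in which the vertices of $L_0$ are leaves.

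Call an edge \emph{ordinary} if it is not in $T$ and both ends have level at most one. The ends of an ordinary edge lie in different trees. Indeed, if their levels agree, then their roots have weights of opposite parity. If their levels differ, then the direction is not in $B_1$, so their roots have different values of $p_1$.

For each direction, fix a set $I$ of three indices from $\{2,3,4,5\}$ whose blocks avoid it, and let $h=\max I$. For a word $y$ on a block, let $\hat y$ be its unique neighbour with syndrome zero. The \emph{class} of an edge is obtained by replacing its restriction $y$ to each $B_j$, $j\in I$, by an arbitrary neighbour of $\hat y$. The classes partition $E(Q_d)$ into sets of size $q^3$. Corresponding ends of edges in a class have the same value of $\pi$.

Let $uv$ be ordinary. Call an edge $u'v'$ of its class a \emph{partner} of $uv$ if it differs from $uv$ on $B_h$ and has non-zero syndrome on $B_j$ for all $j\in I$. Then $u'$ and $v'$ have the same levels as $u$ and $v$. To check this, note that $\pi$ determines membership of $L_1$. Also, if $u'\in L_j$ with $j\geq2$, then $I$ avoids $\{2,\dots,j\}$, which would give $u\in L_j$. In particular, $u'v'$ is ordinary.

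The ancestors of $u$ and $u'$ first coincide at level $h$, and the same holds for $v$ and $v'$. So the paths in $T$ from $u$ to $u'$ and from $v$ to $v'$ have total length
\[D:=4h-2|\{u,v\}\cap L_1|\leq20,\]
which depends only on the class.

For each class containing an ordinary edge, choose two random \emph{links}, with all choices independent. To choose a link, take a uniform edge $u'v'$ of the class. Take also a uniform sequence of $r=\ell-1-D/2$ distinct directions of $B_1$, avoiding the direction of $u'v'$. The link starts at $u'$, follows these directions, takes one step parallel to $u'v'$, and follows them in reverse to $v'$. Its length is $2\ell-1-D$.

We \emph{keep} a link if $u'v'$ is ordinary, its interior lies in $L_0$, and it shares no vertex with any other link. Form $G$ from $T$ by deleting the edge at each interior vertex of a kept link, and then adding the kept links. Each kept link joins two different trees, so a cycle of $G$ uses at least two of them. As they are vertex-disjoint, its length is at least $2(2\ell-21)+2>2\ell$. Thus $G$ is $C_{2\ell}$-free.

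Call an ordinary edge $uv$ \emph{blocked} if neither end lies on a link and some link of its class is kept and joins the ends of a partner of $uv$. In this case $G+uv$ has a cycle of length $D+(2\ell-1-D)+1=2\ell$. We claim that a given ordinary edge is blocked with probability $1-O(d^{-2})$.

First, a fixed vertex $w$ lies on some link with probability $O(d/q^3)=O(d^{-2})$. Indeed, there are $d$ choices for the direction of $u'v'$ and $O(1)$ choices for $r$. Given these and the sequence of directions, only $O(1)$ edges $u'v'$ yield a path through $w$, and a link selects a given edge of its class with probability $q^{-3}$. So with probability $1-O(d^{-2})$, neither $u$ nor $v$ lies on a link, and neither link of their class meets another link.

Second, each of these two links fails to select a partner of $uv$ with probability at most $4/q$. Each random step in $B_1$ makes $\pi$ uniform on at least $q-\ell$ values, of which at most five occur outside $L_0$. So the interior of the link leaves $L_0$ with probability $O(1/q)$. By independence, the probability that both links fail in one of these ways is $O(d^{-2})$. This proves the claim.

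Fix the links so that only $O(2^d/d)$ ordinary edges are not blocked, and extend $G$ to a saturated graph. Every edge of the extension lies in $T$, meets $L_2\cup\dots\cup L_5$, or is an ordinary edge which is not blocked. There are at most $2^d+O(2^d/d)$ such edges.
\end{proof}

\section{Open Problems}\label{open}

\subsection{Cubes}

We have not determined the semi-saturation constant for any $m\geq4$, nor the saturation constant for any $m$. In particular, the question from~\cite{MNS} of whether $\sat(Q_d,Q_m)/2^d$ converges remains open. For $m=4$, Theorem~\ref{main} places the semi-saturation constant between $8.75$ and $9$. We suspect that the upper bound is the truth.

\begin{ques}
Is $\ssat(Q_d,Q_m)=(3(m-1)+o(1))2^d$ for every fixed $m\geq2$?
\end{ques}

For large $m$, equality in our lower bound would require a typical hub to have about $(\sqrt2-1)d$ spokes. Hubs with $d/2$ or $d/3$ spokes both lead to the constant $3(m-1)$, and we do not know how to use the intermediate values efficiently.

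\begin{ques}
Is $\sat(Q_d,Q_m)-\ssat(Q_d,Q_m)=\Omega(2^d)$ for every fixed $m\geq4$?
\end{ques}

\subsection{Other Graphs}

We have not tried to optimise the number $21$ in Theorem~\ref{cycles}. Some restriction is needed, as the case of $C_4$ shows.

\begin{ques}
Is $\sat(Q_d,C_{2\ell})=(1+o(1))2^d$ for every fixed $\ell\geq3$?
\end{ques}

K\'aszonyi and Tuza~\cite{KT} proved that $\sat(K_n,H)=O(n)$ for every graph $H$. The corresponding statement for the hypercube is now known for cubes and for even cycles.

\begin{ques}
Is $\sat(Q_d,H)=O(2^d)$ for every fixed subgraph $H$ of a hypercube with at least one edge?
\end{ques}

\end{document}
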